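\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof that Generalized Makespan is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{Generalized Makespan Problem} (GMP), $n$ jobs must be placed on $m$ unrelated machines so that the largest load is as small as possible. The load of a machine is a symmetric monotone norm of the sizes of its jobs.

Ayyadevara, Bansal and Prabhu proved that GMP is $\Omega(\log^\delta n)$ hard to approximate for some $\delta>0$, unless $\mathsf{NP}\subseteq\mathsf{ZTIME}(n^{O(\log\log n)})$. We give a simpler proof. It starts directly from the PCP theorem and needs no Label Cover, parallel repetition or set-system gadget. The reduction is deterministic, so $\mathsf{ZTIME}$ can be replaced by $\mathsf{DTIME}$.
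\end{abstract}

\section{Introduction}

We revisit a theorem of Ayyadevara, Bansal and Prabhu \cite{ABP23} on scheduling with loads measured by norms. There are $n$ jobs and $m$ machines, and job $j$ has size $p_{ij}$ on machine $i$. Classically, a machine's load is the total size of its jobs, and Lenstra, Shmoys and Tardos \cite{LST90} approximate the largest load within a factor of $2$. Chakrabarty and Swamy \cite{CS19} showed that a constant factor is still possible when the objective is any symmetric monotone norm of the loads. Here a norm $\psi$ is \emph{symmetric} if it is unchanged by permuting coordinates, and \emph{monotone} if $0\le x\le y$ implies $\psi(x)\le\psi(y)$.

\medskip
{\bf Generalized Makespan Problem (GMP).}
Deng, Li and Rabani \cite{DLR23} also allowed a symmetric monotone norm $\psi_i$ on $\mathbb R^n$ inside each machine $i$. The load of $i$ is then $\psi_i(x)$, where $x_j=p_{ij}$ if job $j$ is assigned to $i$ and $x_j=0$ otherwise. GMP asks for an assignment minimizing the largest load, called the \emph{makespan}.

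They obtained an $O(\log n)$ approximation in general and a constant factor for top-$k$ norms, and asked whether a constant factor is always possible. The main theorem of \cite{ABP23} rules this out. It gives $\Omega(\log^\delta n)$ hardness for a constant $\delta>0$, assuming $\mathsf{NP}\not\subseteq\mathsf{ZTIME}(n^{O(\log\log n)})$.

\subsection{Our Results}

We give a short proof of the following statement. It implies the theorem of \cite{ABP23}, since $\mathsf{DTIME}(t)\subseteq\mathsf{ZTIME}(t)$.

\begin{theorem}\label{thm:main}
There is a universal constant $\delta>0$ such that no polynomial-time algorithm approximates GMP within a factor $O(\log^\delta n)$, unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{O(\log\log n)})$.
\end{theorem}

The proof in \cite{ABP23}, the only earlier one we know, follows the Set Cover reduction of Lund and Yannakakis \cite{LY94}. It amplifies the PCP gap by Raz's parallel repetition theorem \cite{Raz98}, attaches random set systems to the edges of the resulting Label Cover instance, and decodes a good schedule into a labeling.

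Our proof has none of these steps. We view a formula as a hypergraph on its literals and compose it with itself. The size of the smallest cover multiplies at each step, by a one-paragraph argument (Section~\ref{sec:gap}). We then turn vertices into machines and edges into batches of identical jobs (Section~\ref{sec:red}). The norm is defined by an integral, which makes estimates between different job sizes unnecessary. The only results we quote are the PCP theorem and the existence of explicit expanders.

\medskip
{\bf Remark.}
Several ideas come from earlier work. From \cite{ABP23} we keep the use of geometric size classes, a norm that charges a machine for each heavy class, and a different shift of the instance for each class. Composition of hypergraphs is classical; see \cite{AM64,EL75}. Alekhnovich, Buss, Moran and Pitassi \cite{ABMP01} amplified an approximation gap by the closely related composition of monotone formulas. Thinning a product with an expander is in the spirit of Alon, Feige, Wigderson and Zuckerman \cite{AFWZ95}. The gap between many disjoint covers and no small cover appears in work on the domatic number \cite{FHKS02}. Our norm is a piecewise linear version of a Lorentz norm \cite{Lor50}.

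\section{Preliminaries}

A \emph{cover} of a hypergraph $H$ is a set of vertices that meets every edge, and $\tau(H)$ is the smallest size of a cover. Logarithms are in base $2$ unless indicated otherwise.

\subsection{Gap 3SAT}

In a 3SAT-5 formula, every clause has three distinct variables and every variable occurs in exactly five clauses. We use the PCP theorem \cite{ALMSS98} in the following standard form.

\begin{fact}[{\cite[Proposition 2.1.2]{Fei98}}]\label{fact:pcp}
For some constant $\epsilon\in(0,1)$, it is $\mathsf{NP}$-hard to distinguish satisfiable 3SAT-5 formulas from those in which every assignment falsifies at least an $\epsilon$ fraction of the clauses.
\end{fact}

Call formulas of the second kind \emph{far}, and put $\gamma=\epsilon/6$. Fix a 3SAT-5 formula $\varphi$ with $N$ variables, and hence $5N/3$ clauses. Let $\Lambda$ be its set of $2N$ literals. Let $\Phi$ list the clauses of $\varphi$, viewed as subsets of $\Lambda$, together with an extra clause $\{x,\neg x\}$ for each variable $x$. Thus $|\Phi|\le 3N$, and each literal lies in at most $6$ clauses of $\Phi$.

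\begin{lemma}\label{lem:base}
If $\varphi$ is far, then every $B\subseteq\Lambda$ with $|B|\le(1+\gamma)N$ is disjoint from at least $\gamma N$ clauses of $\Phi$.
\end{lemma}

\begin{proof}
Suppose $B$ misses exactly $t$ clauses, and add a literal from each to obtain $B'$. Then $B'$ contains a literal of every variable, so it contains both literals of at most $\gamma N+t$ variables. Take an assignment whose true literals all lie in $B'$. A falsified clause contains a false literal of $B'$, and hence one of these variables. So $5(\gamma N+t)\ge \epsilon\cdot 5N/3=10\gamma N$, which gives $t\ge\gamma N$.
\end{proof}

\subsection{Expanders}

\begin{fact}[{see, e.g., \cite[Lemma 2.1]{Din07}}]\label{fact:exp}
There are constants $d,\kappa>0$ such that, for every $M$, one can construct in time $\mathrm{poly}(M)$ a graph on $M$ vertices with degrees at most $d$, in which every set $S$ of at most $M/2$ vertices has at least $\kappa|S|$ neighbours outside $S$.
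\end{fact}

Fix an integer $r\ge1$, to be chosen at the end. All constants hidden in $O(\cdot)$ are independent of $r$ and $N$.

\begin{lemma}\label{lem:close}
One can compute in time $\mathrm{poly}(N,r)$ a symmetric relation on $\Phi$, called being \emph{close}, such that:
\begin{enumerate}
\item[(i)] each clause is close to at most $\Delta$ clauses, where $\Delta=2^{O(r)}$ is a positive integer;
\item[(ii)] given at most $3^r$ sets, each of at least $\gamma N$ clauses, some clause is close to a member of every one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Put the graph of Fact~\ref{fact:exp} on the $M=|\Phi|$ clauses. Let $\alpha=\gamma 3^{-r}$, and take an integer $b=O(r)$ with $(1+\kappa)^b\ge1/\alpha$. Call two clauses close if their distance is at most $2b$. Then (i) holds with $\Delta=(d+1)^{2b}$.

By expansion, any set of at least $\alpha M$ clauses has more than $M/2$ clauses within distance $b$. So any two such sets contain a close pair. Each set in (ii) has size at least $\gamma N\ge\alpha M$, so fewer than $\alpha M$ clauses are close to none of its members. As $3^r\alpha<1$, a union bound gives (ii).
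\end{proof}

\section{Gap Amplification for Covers}\label{sec:gap}

{\bf The main idea.}
As a hypergraph on $\Lambda$, the family $\Phi$ has a cover of size $N$ when $\varphi$ is satisfiable, and none of size at most $(1+\gamma)N$ when $\varphi$ is far. To raise this gap to the power $r$, we repeatedly replace each vertex of an edge by a clause. Allowing arbitrary clauses would create far too many edges. We therefore require the clauses chosen in one step to be close to a common clause. By Lemma~\ref{lem:close}, enough choices remain.

\medskip
{\bf The Hypergraphs.}
For $0\le i\le r$, the vertex set of $H_i$ is $\Lambda^i$, the words of $i$ literals. The hypergraph $H_0$ has one vertex, the empty word, and one edge, consisting of that word. To form an edge of $H_{i+1}$, choose an edge $e$ of $H_i$, a clause $a\in\Phi$, and, for each $w\in e$, a clause $c_w\in\Phi$ close to $a$. The new edge is
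\begin{equation}\label{eq:edge}
\{\,w\ell \;:\; w\in e,\ \ell\in c_w\,\}.
\end{equation}
All such choices are allowed. Edges of $H_i$ have at most $3^i$ vertices.

\begin{lemma}\label{lem:size}
Let $D=(6\Delta)^{3^r}=2^{O(r3^r)}$. Every edge of $H_r$ has at most $D$ vertices, and every vertex lies in at most $D$ edges. The edges can be listed in time $\mathrm{poly}(N^r,D)$.
\end{lemma}

\begin{proof}
The first claim holds as $3^r\le D$. To list the edges of $H_{i+1}$ through $w\ell$, choose an edge $e\ni w$ of $H_i$. Then choose $c_w\ni\ell$ in at most $6$ ways, and $a$ in at most $\Delta$ ways. Each of the at most $3^i-1$ remaining clauses can also be chosen in at most $\Delta$ ways. So the maximum degree grows by a factor of at most $(6\Delta)^{3^i}$, and $\sum_{i<r}3^i\le 3^r$.
\end{proof}

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item[(i)] If $A$ is the set of true literals of an assignment satisfying $\varphi$, then $A^r$ is a cover of $H_r$.
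\item[(ii)] If $\varphi$ is far, then $\tau(H_r)\ge(1+\gamma)^rN^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is an induction on $i$. If $e$ contains $w\in A^i$, then $c_w$ contains some $\ell\in A$, so the edge \eqref{eq:edge} contains $w\ell\in A^{i+1}$.

For (ii), let $C$ be a cover of $H_{i+1}$, where $i<r$. For $w\in\Lambda^i$ put $B_w=\{\ell: w\ell\in C\}$, and let
\[
C'=\{\,w\in\Lambda^i : |B_w|>(1+\gamma)N\,\}.
\]
We claim that $C'$ is a cover of $H_i$. Otherwise some edge $e$ misses $C'$. By Lemma~\ref{lem:base}, for each $w\in e$ at least $\gamma N$ clauses are disjoint from $B_w$. Since $|e|\le3^r$, Lemma~\ref{lem:close}(ii) gives a clause $a$ and, for each $w\in e$, a clause $c_w$ close to $a$ and disjoint from $B_w$. The edge \eqref{eq:edge} then misses $C$, a contradiction. Hence $|C|\ge(1+\gamma)N\,|C'|\ge(1+\gamma)N\,\tau(H_i)$, and (ii) follows from $\tau(H_0)=1$.
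\end{proof}

\section{Reduction to GMP}\label{sec:red}

{\bf Overview.}
We place $2^r$ copies of $H_r$ on the same vertex set, with one size class of jobs for each copy. Scheduling a class amounts to choosing a cover of its copy, and a machine pays a constant for each cover that contains it. If $\varphi$ is satisfiable, the covers can be taken disjoint. If $\varphi$ is far, they are so large that an average machine lies in at least $(1+\gamma)^r$ of them.

\subsection{The Reduction}

Let $h=2^r$, and list the subsets of $[r]$ as $I_1,\dots,I_h$. For $s\in[h]$, let $\theta_s$ be the bijection of $\Lambda^r$ that negates the literals in the positions $I_s$. Let $H^{(s)}$ be the image of $H_r$ under $\theta_s$. It is isomorphic to $H_r$, so Lemma~\ref{lem:size} applies to it.

\medskip
\noindent{\bf Machines.}
There is one machine for each word in $\Lambda^r$, so $m=(2N)^r$.

\medskip
\noindent{\bf Jobs.}
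For each $s\in[h]$ and each edge $e$ of $H^{(s)}$, there is a \emph{batch} of $D^s$ jobs of \emph{class} $s$. Each $H^{(s)}$ has at most $mD$ edges, so
\begin{equation}\label{eq:n}
n\le hmD^{h+1}=2^{O(r\log N+r6^r)}.
\end{equation}

\medskip
\noindent{\bf Processing times.}
The jobs in this batch have size $2^{-s}$ on the machines of $e$, and size $\infty$ elsewhere.\footnote{The finite size $h$ works equally well: a job of that size alone gives a load of $h$, which exceeds the bound in Lemma~\ref{lem:sound}.}

\medskip
\noindent{\bf Norm.}
Let $f$ be the piecewise linear function on $[0,\infty)$ that interpolates
\[
f(0)=0,\qquad f(D^j)=2^j\quad(j=0,1,2,\dots).
\]
Its slope is $1$ on $[0,1]$ and $(2/D)^j/(D-1)$ on $[D^j,D^{j+1}]$. Since $D\ge2$, the rational weights $\lambda_j=f(j)-f(j-1)$ are positive and non-increasing. Write $x^\downarrow_1\ge\dots\ge x^\downarrow_n$ for the sorted absolute values of the entries of $x$. All machines use the norm
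\begin{equation}\label{eq:norm}
\psi(x)=\sum_{j=1}^n\lambda_jx^\downarrow_j=\int_0^\infty f\bigl(\#\{j:|x_j|>t\}\bigr)\,dt .
\end{equation}
The two expressions agree because $x^\downarrow_j=\int_0^\infty\mathbf 1[x^\downarrow_j>t]\,dt$ and the weights telescope. The sum is the maximum of $\sum_j\lambda_j|x_{\pi(j)}|$ over permutations $\pi$, so $\psi$ is a symmetric monotone norm.

\medskip
The whole instance can be written down deterministically in time $2^{O(r\log N+r6^r)}$.

\subsection{Analysis}

\subsubsection{Completeness}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, some assignment of the jobs has makespan at most $2$.
\end{lemma}

\begin{proof}
Let $A$ be as in Lemma~\ref{lem:gap}(i). Then $\theta_s(A^r)$ is a cover of $H^{(s)}$. It consists of the words whose false literals are exactly in the positions $I_s$, so these $h$ covers are disjoint. Send the batch of each edge $e$ of $H^{(s)}$ to a machine in $e\cap\theta_s(A^r)$. A machine in $\theta_s(A^r)$ receives at most $D$ batches, all of class $s$. By \eqref{eq:norm}, its load is at most $2^{-s}f(D^{s+1})=2$.
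\end{proof}

\subsubsection{Soundness}

\begin{lemma}\label{lem:sound}
If $\varphi$ is far, every assignment of the jobs has makespan at least $(1+\gamma)^r/4$.
\end{lemma}

\begin{proof}
We may assume that every job is placed on a machine of its edge. Let $C_s$ be the set of machines that receive at least $D^{s-1}$ jobs of class $s$. A batch of class $s$ has $D^s$ jobs spread over at most $D$ machines, so $C_s$ is a cover of $H^{(s)}$.

For a machine in $C_s$, the integrand in \eqref{eq:norm} is at least $f(D^{s-1})=2^{s-1}$ on the interval $[2^{-s-1},2^{-s})$. This interval therefore contributes at least $1/4$ to its load. The intervals for different $s$ are disjoint, so by Lemma~\ref{lem:gap}(ii) the average load is at least
\[
\frac1{4m}\sum_{s=1}^h|C_s|\;\ge\;\frac{2^r(1+\gamma)^rN^r}{4(2N)^r}\;=\;\frac{(1+\gamma)^r}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
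Take $r=\lceil\log_6\log N\rceil$ and $\delta=\log_7(1+\gamma)$. Then $6^r=\Theta(\log N)$, so the reduction runs in time $N^{O(\log\log N)}$. By \eqref{eq:n}, $\log n=O(r6^r)=o(7^r)$, and hence
\[
\log^\delta n=o\bigl((1+\gamma)^r\bigr).
\]
Run a polynomial-time $O(\log^\delta n)$ approximation algorithm on the instance, with $N$ sufficiently large. If $\varphi$ is satisfiable, the makespan found is below $(1+\gamma)^r/4$, by Lemma~\ref{lem:complete}. If $\varphi$ is far, it is at least this value, by Lemma~\ref{lem:sound}. This decides the problem of Fact~\ref{fact:pcp} in deterministic time $N^{O(\log\log N)}$, so $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{O(\log\log n)})$.
\end{proof}

\section{Concluding Remarks}

For fixed $r$, the reduction takes polynomial time and has gap $(1+\gamma)^r/8$. So it also shows that approximating GMP within any constant factor is $\mathsf{NP}$-hard.

As in \cite{ABP23}, the exponent $\delta$ is small, and we have not tried to optimize it. That paper also proves an $\Omega(\sqrt{\log n})$ integrality gap for the configuration LP, which our argument does not use, and conjectures a matching approximation algorithm. Our proof does not settle this conjecture.

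\end{document}
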